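# Homotopy idempotents and Bass' conjectures: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berrick, Chatterji and Mislin showed that the Bass trace conjecture is equivalent to a fixed point property of homotopy idempotents on manifolds. We prove this directly from classical Nielsen theory, with no splitting theorem, finiteness obstruction or surgery. Their reformulation of the weak conjecture follows in the same way.

### Preface

The statement of the main theorem of [2] involves only idempotent matrices and fixed points. Its proof passes through a third object, a finitely dominated space through which the idempotent splits. Most of the machinery serves to construct that space and to compute with it. This note shows how to do without it.

### Acknowledgement

Theorems 1 and 2 are due to Berrick, Chatterji and Mislin. The idea of comparing the Reidemeister and Hattori–Stallings traces is Geoghegan's. Other debts are recorded where they arise.

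## 1 Introduction

Bass [1] conjectured that the Hattori–Stallings trace of an idempotent matrix over an integral group ring vanishes at every nontrivial conjugacy class. Geoghegan [7] recognized this as a statement about Nielsen numbers on finite complexes. Building on his work, Berrick, Chatterji and Mislin [2] proved the following.

**Theorem 1.** *These two statements are equivalent.*

(a) *Every group satisfies the Bass conjecture.*

(b) *If $M$ is a closed, smooth, oriented manifold of dimension at least $3$, and $f\colon M\to M$ is a homotopy idempotent, then some map homotopic to $f$ has exactly one fixed point.*

Closed manifolds are taken to be connected. A selfmap $f$ is a *homotopy idempotent* if $f^2=f\circ f$ is freely homotopic to $f$. It is a *pointed* homotopy idempotent if the map and the homotopy preserve a basepoint. The companion result of [2] concerns the weak conjecture.

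**Theorem 2.** *These two statements are equivalent.*

(a) *Every group satisfies the weak Bass conjecture.*

(b) *If $f$ is a pointed homotopy idempotent of a closed, smooth, oriented manifold and induces the identity on $\pi_1$, then the Lefschetz number of $f$ equals the $L^2$–Lefschetz number of its based lift to the universal cover.*

A recent preprint of OpenAI [14] gives a proof of the Bass conjecture for all groups, and deduces both statements (b) by quoting [2]. We make no use of that work.

The proof of Theorem 1 in [2] uses the Hastings–Heller splitting theorem [9]. It then needs Wall's finiteness obstruction [16], with its realization theorem and product formula, and Geoghegan's identification of the trace of that obstruction. Surgery provides the manifolds, and Wecken's theorem on Nielsen numbers counts their fixed points. Of these results we keep only the last, stated as Theorem 5.1. Three short arguments replace the others.

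- A map from a torus shows that a homotopy idempotent of a finite complex can be made pointed (Section 3).
- For a pointed idempotent $f$, applying $f_\sharp$ to the entries of its chain matrices gives a linear chain homotopy idempotent. An explicit formula then produces an idempotent matrix whose trace computes the Nielsen number (Sections 2 and 4).
- Conversely, an idempotent matrix defines a homotopy idempotent on the double of a $4$–dimensional handlebody (Section 5).

Theorem 1 is deduced in Section 6, together with its version for a single group. Section 7 treats Theorem 2.

## 2 Review of Bass' conjectures

Let $G$ be a group with identity $e$ and set of conjugacy classes $[G]$. Modules are right modules. For a square matrix $A$ over $\mathbb ZG$, let
$$\mathrm{HS}(A)\in\bigoplus_{[s]\in[G]}\mathbb Z\cdot[s]$$
be the image of the sum of its diagonal entries. Then $\mathrm{HS}(AB)=\mathrm{HS}(BA)$, also for rectangular matrices. Evaluating on idempotent matrices defines a homomorphism $\mathrm{HS}$ on $K_0(\mathbb ZG)$. On its target, write $\kappa$ for the coefficient of $[e]$ and $\epsilon$ for the sum of all coefficients.

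**Conjecture 1** (Bass conjecture for $G$). *Every idempotent matrix $P$ over $\mathbb ZG$ has $\mathrm{HS}(P)\in\mathbb Z\cdot[e]$.*

**Conjecture 2** (Weak Bass conjecture for $G$). *Every idempotent matrix $P$ over $\mathbb ZG$ has $\epsilon\,\mathrm{HS}(P)=\kappa\,\mathrm{HS}(P)$.*

The following reduction is attributed in [2] to Bass.

**Lemma 2.1.** *If either conjecture holds for every finitely presented group, then it holds for every group.*

*Proof.* Write an idempotent matrix over $\mathbb ZG$ as $P=\sum_{s\in S}P_s\,s$, with integer matrices $P_s$ and a finite set $S\ni e$. Let $G'$ have generators $t_s$ for $s\in S$, and relations $t_e=1$ and $t_at_b=t_ct_d$ whenever $ab=cd$ in $G$. The homomorphism $t_s\mapsto s$ is injective on the set of products $t_at_b$, which contains every $t_s$.

Hence $P'=\sum P_st_s$ is idempotent, and its trace has the same values of $\epsilon$ and $\kappa$ as that of $P$. Moreover $\mathrm{HS}(P')$ maps to $\mathrm{HS}(P)$. So either conjecture for $G'$ gives the corresponding assertion for $P$. ∎

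Let $(C,d)$ be a bounded complex of finitely generated free $\mathbb ZG$–modules. For a chain map $E\colon C\to C$, put
$$\Lambda(E)=\sum_k(-1)^k\,\mathrm{HS}(E_k).$$
The identity $\mathrm{HS}(AB)=\mathrm{HS}(BA)$ shows that $\Lambda$ is a chain homotopy invariant, and that $\Lambda(EE')=\Lambda(E'E)$ for chain maps in opposite directions between two such complexes.

The construction in the next proof is the near-projection method of Lück and Ranicki [12].

**Lemma 2.2.** *If $E^2$ is chain homotopic to $E$, then $\Lambda(E)\in\mathrm{HS}(K_0(\mathbb ZG))$.*

*Proof.* Write $E-E^2=dh+hd$. On the free module $\bigoplus_kC_k$, let $p$ be $E$ in even degrees and $1-E$ in odd degrees. Then
$$pd+dp=d,\qquad p-p^2=dh+hd.$$
Therefore $Q=p+d+h$ satisfies
$$\nu:=Q^2-Q=(ph+hp-h)+h^2.$$
Since $\nu$ strictly raises degree, it is nilpotent. Idempotents lift modulo nilpotent ideals, so the commutative ring $\mathbb Z[Q]$ contains an idempotent $P$ with $P-Q\in\nu\,\mathbb Z[Q]$.

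As $Q^2=Q+\nu$, this ideal is additively spanned by the elements $\nu^j$ and $Q\nu^j$ with $j\ge1$. Only degree-preserving components contribute to $\mathrm{HS}$. Among these elements only $Q\nu$ can have such a component, and
$$\mathrm{HS}(Q\nu)=\mathrm{HS}\bigl(d(ph+hp-h)\bigr)=\mathrm{HS}\bigl((dp+pd-d)h\bigr)=0.$$
Thus
$$\mathrm{HS}(P)=\mathrm{HS}(Q)=\mathrm{HS}(p)=\Lambda(E)+\operatorname{rank}(C_{\mathrm{odd}})\,[e],$$
and $\Lambda(E)$ is the trace of $[\operatorname{im}P]-[C_{\mathrm{odd}}]$. ∎

## 3 Homotopy idempotent selfmaps

Let $X$ be a connected CW–complex with base vertex $x_0$, and let $G=\pi_1(X,x_0)$. For based selfmaps, write $g\simeq_c g'$ if there is a homotopy from $g$ to $g'$ during which $x_0$ traces a loop in the class $c\in G$. These labels multiply when homotopies are concatenated, and invert when they are reversed. If $g\simeq_cg'$ and $k$ is a based selfmap, then
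$$gk\simeq_c g'k,\qquad kg\simeq_{k_\sharp(c)}kg',\qquad g'_\sharp(y)=c^{-1}g_\sharp(y)\,c .$$

The homotopy extension property gives two further facts. Given $g'$ and $c$, there is a based map $g$ with $g\simeq_cg'$. Also, $g\simeq_eg'$ holds exactly when $g$ and $g'$ are pointed homotopic.

**Lemma 3.1.** *If $X$ has finite dimension $n$, then every homotopy idempotent $f$ of $X$ is homotopic to a pointed homotopy idempotent.*

*Proof.* We may assume that $f$ is based, and that $f\simeq_bf^2$. Put $\varphi=f_\sharp$ and $b_i=\varphi^i(b)$. Composing on both sides with powers of $f$ gives
$$f^j\simeq_{b_i}f^{j+1}\qquad(0\le i<j).\tag{3-1}$$
Taking $j=i+1$, we obtain
$$\varphi(y)=b_i^{-1}y\,b_i\qquad\text{for }y\in\varphi^{i+1}(G).\tag{3-2}$$
We first show that $\varphi$ fixes a positive power of some $b_i$.

The homotopies $f^2\simeq_{b_1}f^3\simeq_{b_0^{-1}}f^2$ form a loop of maps $\mu_\theta\colon X\to X$, $\theta\in\mathbb R/\mathbb Z$, with $\mu_0=f^2$. Along it, $x_0$ traces the class $u=b_1b_0^{-1}$. Define a map from the torus by
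$$\tau\colon T^{n+1}\to X,\qquad\tau(\theta_0,\dots,\theta_n)=\mu_{\theta_0}\mu_{\theta_1}\cdots\mu_{\theta_n}(x_0).$$
It sends the coordinate circles to $u,\varphi^2(u),\dots,\varphi^{2n}(u)$.

Suppose that $\tau_\sharp$ is injective. Then $\tau$ lifts to a map $T^{n+1}\to X'$, into a covering of $X$, that is an isomorphism on $\pi_1$. The torus is aspherical, so this lift has a left homotopy inverse. That is impossible, because $H_{n+1}(X')=0$.

So there is a relation $\prod_k\varphi^{2k}(u)^{m_k}=e$ with exponents not all zero. Take the least $k$ with $m_k\neq0$, and put $i=2k$ and $m=|m_k|$. Then $\varphi^i(u)^m\in\varphi^{i+1}(G)$. By (3-2) we have $b_i^{-1}b_j=b_{j+1}b_i^{-1}$ for $j>i$, and therefore
$$\varphi^i(u)^m=(b_{i+1}b_i^{-1})^m=b_{i+1}b_{i+2}\cdots b_{i+m}\,b_i^{-m}.$$
Hence $b_i^m\in\varphi^{i+1}(G)$. Now (3-2) gives $\varphi(b_i^m)=b_i^m$, as claimed.

Choose a multiple $q$ of $m$ with $q>i$, and put $a=b_i^q$. Then $\varphi(a)=a$, and $f^q\simeq_af^{2q}$ by (3-1). Take a based map $g$ with $g\simeq_af^q$. We have
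$$g\simeq_af^q\simeq_af^{2q}\qquad\text{and}\qquad g^2\simeq_af^qg\simeq_{\varphi^q(a)}f^{2q}.$$
Both composite homotopies have label $a^2$, so $g\simeq_eg^2$. Finally, $g\simeq f^q\simeq f$. ∎

**Remark 3.2.** Pointed homotopy idempotents of connected complexes are classically known to split, so the lemma also reproves the theorem of Hastings and Heller [9]. The relations among the $b_i$ are those of Thompson's group, whose role here goes back to Dydak [4], Minc, and Freyd and Heller [6]. The idea of playing its free abelian subgroups against $\dim X$ comes from [9]. The torus $\tau$, which I have not seen used for this purpose, replaces the homological argument there and the spectral sequence in Dydak's simplified account [5].

## 4 Invariants for selfmaps of complexes

Let $X$ be a finite connected complex with fundamental group $G$. Let $f$ be a based cellular selfmap, and put $\varphi=f_\sharp$. Choosing lifts of the cells gives a $\mathbb ZG$–basis for the cellular chains of the universal cover. The based lift $\tilde f$ induces a chain map with
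$$\tilde f_*(cy)=\tilde f_*(c)\,\varphi(y)\qquad(y\in G).$$
Let $A_k$ be its matrix in degree $k$, whose columns are the images of the basis elements.

Write $y\sim y'$ if $y'=z^{-1}y\,\varphi(z)$ for some $z\in G$. The *Reidemeister trace* $R(f)$ is the image of $\sum_k(-1)^k\operatorname{tr}A_k$ in the free abelian group on $G/{\sim}$. The *Nielsen number* $N(f)$ is the number of its nonzero coefficients (see Geoghegan [8]). When $\varphi=\mathrm{id}$, we have $R(f)=\Lambda(\tilde f_*)$.

**Proposition 4.1.** *If $f$ is a pointed homotopy idempotent, there is $\xi\in K_0(\mathbb ZG)$ such that $\mathrm{HS}(\xi)$ has exactly $N(f)$ nonzero coefficients. When $\varphi=\mathrm{id}$, one can take $\mathrm{HS}(\xi)=R(f)$.*

*Proof.* Here $\varphi^2=\varphi$. A pointed cellular homotopy between $f$ and $f^2$ lifts to a $\varphi$–equivariant homotopy between $\tilde f$ and $\tilde f^2$. Let $B$ be the matrix of the resulting chain homotopy, $D$ that of the differential, and $A=\bigoplus A_k$. With $\varphi$ acting on matrices entrywise,
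$$D^2=0,\qquad DA=A\,\varphi(D),\qquad A-A\,\varphi(A)=DB+B\,\varphi(D).$$

Apply $\varphi$ to these equations. Since $\varphi^2=\varphi$, they then say that $\varphi(D)$ is a differential, and that $E=\varphi(A)$ is a $\mathbb ZG$–linear chain map for it, chain homotopic to $E^2$. By Lemma 2.2, $\Lambda(E)=\mathrm{HS}(\xi)$ for some $\xi$.

We claim that $y\mapsto[\varphi(y)]$ induces an injection $G/{\sim}\to[G]$. It is well defined because
$$\varphi(z^{-1}y\,\varphi(z))=\varphi(z)^{-1}\varphi(y)\,\varphi(z).$$
Conversely, suppose that $\varphi(y')=z^{-1}\varphi(y)z$. Applying $\varphi$, we may replace $z$ by $\varphi(z)$, which is fixed by $\varphi$. Thus $\varphi(y')\sim\varphi(y)$. Every $y$ satisfies $y\sim y^{-1}y\,\varphi(y)=\varphi(y)$, so $y'\sim y$.

This injection carries $R(f)$ to $\Lambda(E)$, which proves both assertions. ∎

## 5 Selfmaps of manifolds

Smooth manifolds are given triangulations. We quote the fundamental theorem of Nielsen theory, due in this form to Wecken [17]. See Geoghegan [8] for the description of $N(f)$ by traces, and Brown [3] or Jiang [10] for its realization.

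**Theorem 5.1** (Wecken). *Let $f$ be a based cellular selfmap of a closed smooth manifold of dimension at least $3$. The least number of fixed points of a map freely homotopic to $f$ is $N(f)$.*

When $N(f)=0$, a fixed point has to be created. That this can be done is known from Schirmer [15], and a single formula suffices.

**Lemma 5.2.** *A map $f$ as in Theorem 5.1 is homotopic to a map with exactly one fixed point if and only if $N(f)\le1$.*

*Proof.* By Theorem 5.1, it is enough to deform a map $g$ without fixed points into one with a single fixed point. Pick a point $a$. The manifold is connected, so some chart $U\cong\mathbb R^n$ contains both $a$ and $g(a)$. Take $a=0$, and choose $\delta>0$ so that $g$ maps the ball $\|x\|\le\delta$ into $U$. On this ball, replace $g$ by
$$x\longmapsto x+\frac{\|x\|}{\delta}\bigl(g(x)-x\bigr).$$
This map is linearly homotopic to $g$ relative to the boundary sphere, and it fixes only $0$. ∎

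We next realize idempotent matrices on manifolds. Letting the matrix act on a wedge of spheres is the usual device for realizing finiteness obstructions (compare Wall [16] and Geoghegan [7]).

**Proposition 5.3.** *Let $G$ be finitely presented, and let $P$ be an idempotent $n\times n$ matrix over $\mathbb ZG$. For every sufficiently large integer $k$, there are a closed, smooth, oriented $4$–manifold $M$ with $\pi_1(M)=G$ and a cellular pointed homotopy idempotent $f$ of $M$ such that*
$$f_\sharp=\mathrm{id}\qquad\text{and}\qquad R(f)=\mathrm{HS}(P)+k[e].$$

*Proof.* Let $K$ be the $2$–complex of a finite presentation of $G$. By adding trivial relators, arrange that $\chi(K)=k$. Put $X=K\vee\bigvee_{j=1}^nS^2$, and let $\sigma_j\in\pi_2(X)$ be the class of the $j$th sphere.

Define $g\colon X\to X$ to be the identity on $K$ and to represent $\sum_i\sigma_iP_{ij}$ on the $j$th sphere. It induces the identity on $\pi_1$, so it acts $\mathbb ZG$–linearly on $\pi_2$. Hence $P^2=P$ gives $g^2\simeq g$ relative to $K$. The chain map $\tilde g_*$ is the identity on the cells of $K$ and is $P$ on the added spheres. Therefore
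$$\Lambda(\tilde g_*)=k[e]+\mathrm{HS}(P).$$

Thicken $X$ to a smooth oriented $4$–dimensional handlebody $W\simeq X$, with one handle for each cell. This is possible because loops in an oriented $3$–manifold are homotopic to disjoint embedded circles, and these have trivial normal bundles. Let $M$ be the double of $W$.

The inclusion of one half and the folding map yield based cellular maps $s\colon X\to M$ and $r\colon M\to X$, with $rs$ pointed homotopic to the identity. The second half of $M$ is attached by handles of index at least $2$, so $s_\sharp$ is onto. Thus $s_\sharp$ and $r_\sharp$ are inverse isomorphisms, by which we identify $\pi_1(M)$ with $G$.

The map $f=sgr$ is then a pointed homotopy idempotent with $f_\sharp=\mathrm{id}$, and
$$R(f)=\Lambda(\tilde s_*\tilde g_*\tilde r_*)=\Lambda(\tilde g_*\tilde r_*\tilde s_*)=\Lambda(\tilde g_*).$$
This is the required value. ∎

## 6 Proof of Theorem 1

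We prove the equivalence one group at a time, which also recovers [2, Proposition 6.1].

**Proposition 6.1.** *For a finitely presented group $G$, these statements are equivalent.*

(a) *$G$ satisfies the Bass conjecture.*

(b) *On every closed smooth manifold of dimension at least $3$ with fundamental group $G$, each homotopy idempotent is homotopic to a map with exactly one fixed point.*

(c) *Statement* (b) *holds for oriented $4$–manifolds.*

*Proof.* Assume (a), and let $f$ be a homotopy idempotent as in (b). By Lemma 3.1 and cellular approximation, we may take $f$ to be a cellular pointed homotopy idempotent. Proposition 4.1 and (a) give $N(f)\le1$, and Lemma 5.2 gives (b). Clearly (b) implies (c).

Assume (c), and let $P$ be an idempotent matrix over $\mathbb ZG$. Apply Proposition 5.3 with $k$ so large that $[e]$ has nonzero coefficient in $R(f)=\mathrm{HS}(P)+k[e]$. By (c) and Lemma 5.2, $N(f)\le1$. So all other coefficients vanish, and $\mathrm{HS}(P)\in\mathbb Z\cdot[e]$. ∎

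Closed manifolds have finitely presented fundamental groups, so the proposition gives (a) ⇒ (b) in Theorem 1. Conversely, statement (b) of Theorem 1 implies (c) above for every finitely presented group. These groups therefore satisfy the Bass conjecture, and by Lemma 2.1 so do all groups. ∎

## 7 Lefschetz numbers and the proof of Theorem 2

Let $f$ be a based selfmap of a finite connected complex $X$, inducing the identity on $G=\pi_1(X)$. The Lefschetz number $L(f)$ is the alternating sum of the traces of $f$ on rational homology. The $L^2$–Lefschetz number $L^{(2)}(\tilde f)$ is the alternating sum of the von Neumann traces of $\tilde f$ on the $L^2$–homology of the universal cover. Both are invariant under pointed homotopy, so we may take $f$ cellular.

By the Hopf trace formula, each number can be computed on cellular chains. For the $L^2$ version, see Lück [11, Section 6.8] and the first formula in Lück and Rosenberg [13, Remark 1.7]. The matrix of $f$ on $C_k(X)$ is the augmentation of $A_k$, and so has trace $\epsilon\,\mathrm{HS}(A_k)$. The von Neumann trace of $A_k$ is $\kappa\,\mathrm{HS}(A_k)$. The two formulas therefore read
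$$L(f)=\epsilon\,R(f),\qquad L^{(2)}(\tilde f)=\kappa\,R(f).\tag{7-1}$$

**Proposition 7.1.** *A finitely presented group $G$ satisfies the weak Bass conjecture if and only if statement* (b) *of Theorem 2 holds for manifolds with fundamental group $G$.*

*Proof.* For $f$ as in that statement, Proposition 4.1 gives $R(f)=\mathrm{HS}(\xi)$ with $\xi\in K_0(\mathbb ZG)$. The weak conjecture and (7-1) then give $L(f)=L^{(2)}(\tilde f)$.

Conversely, given an idempotent matrix $P$, take $f$ from Proposition 5.3. Since $\epsilon[e]=\kappa[e]=1$, equation (7-1) gives
$$\epsilon\,\mathrm{HS}(P)-\kappa\,\mathrm{HS}(P)=L(f)-L^{(2)}(\tilde f),$$
and the right-hand side vanishes by hypothesis. ∎

Theorem 2 follows from this proposition and Lemma 2.1. ∎

## References

[1] H Bass, *Euler characteristics and characters of discrete groups*, Invent. Math. 35 (1976) 155–196.

[2] A J Berrick, I Chatterji, G Mislin, *Homotopy idempotents on manifolds and Bass' conjectures*, Geom. Topol. Monogr. 10 (2007) 41–62; arXiv:0903.4341.

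[3] R F Brown, *The Lefschetz fixed point theorem*, Scott, Foresman (1971).

[4] J Dydak, *A simple proof that pointed FANR-spaces are regular fundamental retracts of ANR's*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 25 (1977) 55–62.

[5] J Dydak, *Splitting of homotopy idempotents revisited*, arXiv:2408.02785.

[6] P Freyd, A Heller, *Splitting homotopy idempotents II*, J. Pure Appl. Algebra 89 (1993) 93–106.

[7] R Geoghegan, *Fixed points in finitely dominated compacta: the geometric meaning of a conjecture of H Bass*, in: Shape theory and geometric topology, Lecture Notes in Math. 870, Springer (1981) 6–22.

[8] R Geoghegan, *Nielsen fixed point theory*, in: Handbook of geometric topology, North-Holland (2002) 499–521.

[9] H M Hastings, A Heller, *Homotopy idempotents on finite-dimensional complexes split*, Proc. Amer. Math. Soc. 85 (1982) 619–622.

[10] B J Jiang, *Lectures on Nielsen fixed point theory*, Contemp. Math. 14, Amer. Math. Soc. (1983).

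[11] W Lück, *$L^2$–invariants: theory and applications to geometry and $K$–theory*, Springer (2002).

[12] W Lück, A Ranicki, *Chain homotopy projections*, J. Algebra 120 (1989) 361–391.

[13] W Lück, J Rosenberg, *The equivariant Lefschetz fixed point theorem for proper cocompact $G$–manifolds*, in: High-dimensional manifold topology, World Scientific (2003) 322–361; arXiv:math/0208162.

[14] OpenAI, *The Bass trace conjecture and the characteristic-zero Kaplansky idempotent conjecture*, preprint (24 September 2026), github.com/openai/math.

[15] H Schirmer, *Mappings of polyhedra with prescribed fixed points and fixed point indices*, Pacific J. Math. 63 (1976) 521–530.

[16] C T C Wall, *Finiteness conditions for CW–complexes*, Ann. of Math. 81 (1965) 56–69.

[17] F Wecken, *Fixpunktklassen I, II, III*, Math. Ann. 117 (1941) 659–671; 118 (1941–42) 216–234, 544–577.
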